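# A short proof of the Azevedo–Shumyatsky theorem on probabilistically central subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a closed subgroup of a compact group $G$ such that $\Pr(\langle g\rangle,G)\ge\epsilon>0$ for all $g\in K$. Azevedo and Shumyatsky proved that there are an integer $e$ and a normal subgroup $T$ of $G$ such that $e$, $[G:T]$ and $|[K^e,T]|$ are bounded in terms of $\epsilon$. We prove this in less than a page, using only Fubini's theorem and the pigeonhole principle. The proof gives $[K^e,T]=1$, an explicit $e$, and the bound $[G:T]\le\lceil1/\epsilon\rceil!$, which is optimal when $1/\epsilon$ is an integer.

## 1. Introduction

Compact groups are Hausdorff, subgroups are closed, and generation is topological. Thus $\langle g\rangle$ is the closed subgroup generated by $g$, and $H^k$ is the closed subgroup generated by the $k$th powers of elements of $H$. We write $\mu_H$ for the normalized Haar measure of $H$. For $H\le G$, the number $\Pr(H,G)$ is the normalized Haar measure of the set of commuting pairs in $H\times G$. A quantity is *$\epsilon$-bounded* if it is bounded above by a function of $\epsilon$ alone.

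**Theorem A** (Azevedo–Shumyatsky [3, Theorem 1.2]). *Let $\epsilon>0$, and let $K$ be a subgroup of a compact group $G$ with $\Pr(\langle g\rangle,G)\ge\epsilon$ for all $g\in K$. Then there are an $\epsilon$-bounded positive integer $e$ and a normal subgroup $T$ of $G$ such that $[G:T]$ and $|[K^e,T]|$ are finite and $\epsilon$-bounded.*

### Previous work

The proof in [3] has two parts.

The first part extends to compact groups a structure theorem of Detomi and Shumyatsky [5], which generalizes a theorem of P. M. Neumann [8]. It says that if $\Pr(H,G)\ge\epsilon$, then there are subgroups $B\le H$ and $T\trianglelefteq G$ with $[H:B]$, $[G:T]$ and $|[B,T]|$ all $\epsilon$-bounded. Its proof uses a generation lemma of Eberhard [6], an inequality for commuting probabilities of quotients, a variant of a theorem of Baer, and the Acciarri–Shumyatsky strengthening [1] of B. H. Neumann's BFC theorem.

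The second part is an induction on conjugacy class sizes, using Schur's theorem. It makes a power subgroup abelian modulo a normal subgroup of bounded order. The structure theorem is applied both before and after this induction.

In a sequel [4], the same authors deduce from Theorem A that one can have $[K^e,T]=1$ after enlarging $e$. They also prove a qualitative analogue, again by two applications of the structure theorem. The recent paper [2] uses that analogue and the structure theorem as cited results. I know of no proof of Theorem A in the literature other than the one in [3].

### What is new

We give a direct proof of the following explicit statement.

**Theorem 1.** *Let $n$ be a positive integer, and put $l=\operatorname{lcm}(1,2,\dots,n^2)$ and $e=l^3$. Let $K$ be a subgroup of a compact group $G$ with $\Pr(\langle g\rangle,G)\ge1/n$ for all $g\in K$. Then*
$$[G:C_G(K^e)]\le n .$$
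*Consequently, $G$ has an open normal subgroup $T$ with $[G:T]\le n!$ and $[K^e,T]=1$.*

Theorem A follows by taking $n=\lceil1/\epsilon\rceil$.

The entire proof is in Section 2. It needs none of the results listed above, no induction and no passage to quotients. Two observations account for this.

1. The structure theorem produces a subgroup of bounded *index* in $H$, but Theorem A needs only a bounded *power* of $H$. For powers, a single averaging inequality suffices.
2. That inequality shows that the $l$th powers of elements of $K$ have centralizers of index at most $n$. Every subgroup of index at most $n$ contains all $l$th powers, so $K^l$ is already abelian.

Some ideas are inherited. Splitting a commuting probability according to class sizes goes back at least to P. M. Neumann [8]. The plan of treating first the monothetic subgroups, and then the group of powers of an abelian subgroup, comes from [3, 4].

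Sections 3 and 4 are complements. Section 3 shows that the bounds $n$ and $n!$, which do not appear in [3, 4], are optimal. Section 4 obtains the main theorem of [4] by the same method.

## 2. The proof

We use two standard facts.

First, a subgroup $D$ of a compact group $H$ has measure $1/[H:D]$, where $1/\infty=0$, because its cosets are disjoint and have equal measure. Fubini's theorem for Radon measures [7, §7.4], applied to the closed set of commuting pairs, therefore gives, for $H\le G$,
$$
\Pr(H,G)=\int_H\frac{d\mu_H(x)}{[G:C_G(x)]}=\int_G\frac{d\mu_G(y)}{[H:C_H(y)]}. \tag{1}
$$

Second, let $l=\operatorname{lcm}(1,\dots,n^2)$. For any group $H$ and subgroup $D$,
$$
[H:D]\le n^2\quad\Longrightarrow\quad h^l\in D\ \text{ for all }h\in H. \tag{2}
$$
Indeed, two of the cosets $D,hD,\dots,h^{n^2}D$ coincide. So $h^j\in D$ for some $1\le j\le n^2$, and $j$ divides $l$.

**Lemma 2.** *If $H$ is a subgroup of a compact group $G$ and $\Pr(H,G)\ge1/n$, then $[G:C_G(H^l)]\le n$.*

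*Proof.* Put $C=C_G(H^l)$ and $c=\mu_G(C)=1/[G:C]$. If $y\notin C$, then some $l$th power of an element of $H$ lies outside $C_H(y)$, so $[H:C_H(y)]\ge n^2+1$ by (2). Splitting the last integral in (1) over $C$ and its complement gives
$$
\frac1n\le\Pr(H,G)\le c+\frac{1-c}{n^2+1}.
$$
Hence
$$
c\ge\frac{n^2-n+1}{n^3}=\frac{n^3+1}{n^3(n+1)}>\frac1{n+1},
$$
and so $[G:C]\le n$. $\square$

*Proof of Theorem 1.* Lemma 2, applied to $H=\langle g\rangle$, gives
$$
[G:C_G(g^l)]\le n\qquad\text{for all }g\in K. \tag{3}
$$
By (2), we have $h^l\in C_G(g^l)$ for all $g,h\in K$. Thus $A=K^l$ is abelian.

It follows that $a\mapsto a^l$ is a continuous endomorphism of the compact group $A$, so its image $B=\{a^l:a\in A\}$ is a closed subgroup. Since $A\le K$, inequality (3) shows that $[G:C_G(b)]\le n$ for every $b\in B$. By (1), $\Pr(B,G)\ge1/n$.

Lemma 2, applied to $H=B$, now gives $[G:C_G(B^l)]\le n$. For $g\in K$ we have $g^l\in A$, then $g^{l^2}\in B$, and then $g^{l^3}\in B^l$. Hence $K^e\le B^l$, and $[G:C_G(K^e)]\le n$.

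Finally, let $T$ be the kernel of the action of $G$ on the cosets of the open subgroup $C_G(K^e)$. Then $T$ is open and normal, has index at most $n!$, and centralizes $K^e$. $\square$

## 3. Sharpness

Let $W$ be a nontrivial compact abelian group and let $V$ be the direct product of $m$ copies of $W$. Let $G=V\rtimes S_m$, where $S_m$ permutes the factors, and let $K$ be the first factor of $V$. Every nonidentity element of $K$ has centralizer $V\rtimes S_{m-1}$, where $S_{m-1}$ is the stabilizer of the first coordinate. This subgroup has index $m$, and the largest normal subgroup of $G$ inside it is $V$.

**The bounds $n$ and $n!$ are optimal, whatever exponent is used.** Take $W=\mathbb R/\mathbb Z$ and $m=n$. By (1), $\Pr(\langle g\rangle,G)\ge1/n$ for all $g\in K$. For every $k\ge1$ we have $K^k=K$, so $[G:C_G(K^k)]=n$.

If $t\notin V\rtimes S_{n-1}$, then $t$ conjugates $K$ to a different factor, so the map $x\mapsto[x,t]$ is injective on $K$. Hence a normal subgroup $T$ with $[K^k,T]$ finite lies in $V\rtimes S_{n-1}$, and therefore in $V$. Thus $[G:T]\ge n!$. So for $\epsilon=1/n$ the bound $n!$ is optimal even for the weaker conclusion of Theorem A.

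**The range $1,\dots,n^2$ in the definition of $l$ is natural.** Take $W=\mathbb Z/p\mathbb Z$ for a prime $p\le n^2$, and take $m=n+1$. For $1\ne g\in K$,
$$
\Pr(\langle g\rangle,G)=\frac1p+\Bigl(1-\frac1p\Bigr)\frac1{n+1}=\frac{n+p}{p(n+1)}\ge\frac1n .
$$
If $p\nmid k$, then $K^k=K$ and $[G:C_G(K^k)]=n+1$. So any exponent that guarantees the index bound $n$ in Theorem 1 is divisible by every prime $p\le n^2$. These are exactly the prime divisors of our $e$.

## 4. Two related results

If $g\in G$ and $k\ge 1$, then $\langle g^k\rangle$ has index at most $k$ in $\langle g\rangle$ and commutes with $C_G(g^k)$. Hence
$$
\Pr(\langle g\rangle,G)\ge\frac1{k\,[G:C_G(g^k)]}. \tag{4}
$$
So if $[G:C_G(g^k)]\le m$ for all $g\in K$, then Theorem 1 applies with $n=km$. This recovers [3, Proposition 1.3], the intermediate result from which Theorem A was originally deduced.

The argument of Section 2 also proves the main theorem of [4]. It avoids the structure theorem, the theory of FC-groups and the Baire category theorem, all of which are used there.

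**Theorem B** (Azevedo–Shumyatsky [4, Theorem 1.1]). *Let $K$ be a subgroup of a compact group $G$. Then $\Pr(\langle g\rangle,G)>0$ for all $g\in K$ if and only if $G$ has an open normal subgroup $T$ such that $K/C_K(T)$ is torsion.*

*Proof.* The "if" part follows from (4).

Conversely, for each $g\in K$ choose a positive integer $n_g$ with $\Pr(\langle g\rangle,G)\ge1/n_g$, and put $g^*=g^{\operatorname{lcm}(1,\dots,n_g^2)}$. Lemma 2 gives $[G:C_G(g^*)]\le n_g$. If $g,h\in K$ and, say, $n_g\le n_h$, then $h^*\in C_G(g^*)$ by (2). So $A=\langle g^*:g\in K\rangle$ is an abelian subgroup of $K$.

Consider the nonnegative Borel functions $f_k(a)=1/[G:C_G(a^k)]$ on $A$, for $k\ge1$. At every point of $A$ at least one of them is positive. By countable additivity, some $f_k$ has positive integral. Put $B=\{a^k:a\in A\}$. The continuous surjective homomorphism $A\to B$, $a\mapsto a^k$, carries $\mu_A$ to $\mu_B$, so by (1),
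$$
\Pr(B,G)=\int_A f_k\,d\mu_A>0 .
$$
By Lemma 2, $C_G(B^r)$ has finite index for some $r\ge1$. It therefore contains an open normal subgroup $T$ of $G$. For every $g\in K$, the element $(g^*)^{kr}$ is a positive power of $g$ that lies in $B^r$, and so centralizes $T$. $\square$
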